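\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{WT}{Wehrung's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\URPSR}{\mathrm{URP_{sr}}}
\newcommand{\diat}[1]{{#1}^{[\wedge 2]}}
\newcommand{\jz}{\ensuremath{(\vee,0)}}
\newcommand{\jzu}{\ensuremath{(\vee,0,1)}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\es}{\varnothing}
\newcommand{\qo}{\preccurlyeq}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[Semilattice quotients of Riesz monoids]
{A short proof of Wehrung's theorem on semilattice quotients of Riesz
monoids with finite stable rank}
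\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F. Wehrung proved that the maximal semilattice quotient of a Riesz monoid
satisfies a uniform refinement property, $\URPSR$, at the class of each
element of finite stable rank. He deduced that a certain distributive
\jzu-semilattice $S_{\omega_1}$, with $\aleph_1$ elements, is not the
maximal semilattice quotient of any Riesz monoid having an order-unit of
finite stable rank. We give a short, self-contained proof of both results.
It rests on a quasi-ordering $\qo$ of the monoid for which the conclusion of
$\URPSR$ becomes the single inequality $e\qo0$. This inequality is obtained
in three steps, with no auxiliary lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The finitely generated two-sided ideals of a von~Neumann regular ring $R$
form a distributive \jz-semilattice. It is isomorphic to the maximal
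semilattice quotient $\nabla(V(R))$ of the monoid $V(R)$ of isomorphism
classes of finitely generated projective right $R$-modules, see \cite{GoWe}.
Whether all distributive \jz-semilattices arise in this way depends on their
size and on the rings allowed:
\begin{itemize}
\item[---] In the countable case, locally matricial algebras suffice
(G.\,M. Bergman \cite{Berg}; see also \cite{GoWe}).

\item[---] Arbitrary regular rings suffice in size $\aleph_1$, but not in
size $\aleph_2$ (F. Wehrung \cite{Wehr99,Wehr00}).

\item[---] In size $\aleph_2$ there is a distributive \jz-semilattice that
is not of the form $\nabla(G^+)$ for any dimension group $G$
(P. R\r{u}\v{z}i\v{c}ka \cite{Ruzi03}).
\end{itemize}
The remaining case, that of locally matricial algebras in size $\aleph_1$,
was settled in the negative by the following much more general result of
\cite{Wehr04}.

\begin{WT}
There is a distributive \jzu-semilattice $S_{\omega_1}$, of cardinality
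$\aleph_1$, such that $\nabla(M)\not\cong S_{\omega_1}$ whenever $M$ is a
Riesz monoid with an order-unit of finite stable rank.
\end{WT}

The substance of this result is \cite[Theorem~4.3]{Wehr04}, which establishes
an infinitary property $\URPSR$ in $\nabla(M)$. We know of no other proof of
that theorem. R\r{u}\v{z}i\v{c}ka \cite{Ruzi06} later found counterexamples
of a different kind for dimension groups. They include a union of a countable
chain of Boolean semilattices, and such a union satisfies $\URPSR$ by
\cite[Corollary~7.2]{Wehr04}.

In this note we prove both theorems, under their original hypotheses, by a
shorter argument. The property $\URPSR$ involves an element $e$ and two
subsets $A$ and $B$ of $\nabla(M)$. The proof in \cite{Wehr04} lifts both
subsets to $M$. Since the lifting does not respect the ordering of $B$, that
proof needs a doubly indexed family of multipliers, a lemma on coinitial
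subsets, and two successive uncountable extractions from $A$. It then
estimates a sum of lifted elements by a lemma of inclusion--exclusion type,
and concludes with a lemma on the stable rank of multiples.

We encode $B$, together with the overlaps between members of $A$, in one
quasi-ordering $\qo$ of $M$. This has three effects.
\begin{itemize}
\item[---] No system of representatives of $B$ is chosen, and multipliers
are absorbed into the representatives of $A$. The double indices, the
coinitial subsets, and one of the extractions disappear.

\item[---] Overlaps are $\qo0$, so they can be discarded as soon as they
occur. In place of the inclusion--exclusion estimate, we subtract one
representative at a time from a common upper bound, using the Riesz property
for two summands only.

\item[---] Stable rank is used for $e$ alone, directly from its definition.
\end{itemize}
What remains resembles the usual proof that a finite measure space has only
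countably many disjoint sets of positive measure.

The statements, the property $\URPSR$, and the example are all Wehrung's, and
the example is an instance of a construction in \cite{Ruzi03}. The underlying
idea, that uncountably many almost disjoint elements cannot fit below a
finite one, also comes from \cite{Wehr04}, and before that from J. T\r{u}ma
and F. Wehrung \cite[Example~11.1]{TuWe}. Our contribution is the simplified
argument.

Section~\ref{S:URP} contains this argument (Theorem~\ref{T:URP}). In
Section~\ref{S:Exple} we verify the properties of $S_{\omega_1}$ and obtain
Wehrung's Theorem (Corollary~\ref{C:Main}). Neither section relies on any
outside result. Section~\ref{S:Coroll} recalls how the applications to rings
and lattices follow.

\section{Basic concepts}\label{S:Basic}

We write $\NN=\{1,2,\dots\}$, and we identify an ordinal with the set of its
predecessors. A partially ordered set $P$ is \emph{$\aleph_0$-downward
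directed} if each of its finite or countable subsets has a lower bound
in~$P$.

Monoids are commutative and additive. In a monoid $M$, the notation $x\leq y$
means that $y=x+z$ for some $z\in M$, and $x\propto y$ means that $x\leq ny$
for some $n\in\NN$. An \emph{order-unit} is an element $e$ such that
$x\propto e$ for every $x\in M$. Identifying $x$ and $y$ whenever
$x\propto y\propto x$ yields a \jz-semilattice $\nabla(M)$, the
\emph{maximal semilattice quotient} of $M$. Writing $[x]$ for the class of
$x$, we have
 \[
 [x+y]=[x]\vee[y],\qquad\text{and}\qquad
 [x]\leq[y]\Longleftrightarrow x\propto y.
 \]

A monoid is a \emph{Riesz monoid} if every inequality $x\leq y+z$ gives rise
to a decomposition $x=y'+z'$ with $y'\leq y$ and $z'\leq z$. Refinement
monoids have this property. A \jz-semilattice is \emph{distributive} if it is
a Riesz monoid under $\vee$.

Following \cite{Wehr04}, an element $e\in M$ has \emph{stable rank at most
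$k$}, where $k\in\NN$, if
 \begin{equation}\label{Eq:sr}
 ke+x\leq e+y\ \Longrightarrow\ x\leq y,\qquad\text{for all }x,y\in M.
 \end{equation}
Its stable rank is \emph{finite} if this holds for some $k$. The stable rank
condition of \cite{AGOP} implies \eqref{Eq:sr}, and the two are equivalent in
refinement monoids, see \cite[Section~2]{Levels}.

\section{The uniform refinement property}\label{S:URP}

Let $A$ be a subset of a \jz-semilattice $S$. An \emph{overlap} of $A$ is an
element of $S$ lying below two distinct members of $A$. We denote by
$\diat{A}$ the set of all finite joins of overlaps of $A$, including the
empty join $0$. This is the set so denoted in \cite[Notation~2.2]{Wehr04}.

\begin{definition}[{\cite[Definition~4.2]{Wehr04}}]\label{D:URP}
For $s\in S$, the statement $\URPSR(s)$ is the following. Suppose that
$A\subseteq S$ is uncountable, that $B\subseteq S$ is $\aleph_0$-downward
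directed, and that $a\leq s\leq a\vee b$ whenever $a\in A$ and $b\in B$. Then
some $c\in\diat{A}$ satisfies $s\leq c\vee b$ for every $b\in B$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.3]{Wehr04}}]\label{T:URP}
For each element $e$ of finite stable rank in a Riesz monoid $M$, the
statement $\URPSR([e])$ holds in $\nabla(M)$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be as in Definition~\ref{D:URP}, with $s=[e]$. For
$x,y\in M$, let $x\qo y$ stand for
 \[
 (\exists c\in\diat{A})\,(\forall b\in B)\,(\exists z\in M)\,
 \bigl([z]\leq c\vee b\text{ and }x\leq y+z\bigr).
 \]
Joining the elements $c$ and adding the elements $z$, we see that $\qo$ is
transitive and compatible with addition. Clearly $x\leq y$ implies $x\qo y$,
and $[w]\in\diat{A}$ implies $w\qo0$. It suffices to prove that $e\qo0$, for
then $[e]\leq c\vee b$ for one $c\in\diat{A}$ and all $b\in B$.

\smallskip
\noindent\textbf{Step 1.}
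\emph{Each $a\in A$ has a representative $x_a\in M$ such that $e\qo x_a$.}

Write $a=[x]$, and suppose that $e\qo nx$ fails for every $n\in\NN$. Taking
$c=0$, we find $b_n\in B$ such that $e\nleq nx+z$ whenever $[z]\leq b_n$.
Let $b=[y]\in B$ be a lower bound of all the $b_n$. Since $[e]\leq a\vee b$,
we have $e\leq nx+ny$ for some $n$. But $[ny]=b\leq b_n$, a contradiction.
So we can take $x_a=nx$ for a suitable $n$.

\smallskip
\noindent\textbf{Step 2.}
\emph{If $u\in M$ lies above $x_a$ for $n$ distinct elements $a\in A$, then
$ne\qo u$.}

We use induction on $n$, the case $n=0$ being trivial. Let
$x_{a_0},\dots,x_{a_n}\leq u$, with the $a_i$ distinct, and write
$u=x_{a_0}+v$. For $1\leq i\leq n$, the Riesz property gives
$w_i\leq x_{a_0},x_{a_i}$ such that $x_{a_i}\leq v+w_i$. Each $[w_i]$ is an
overlap of $A$, so $w=w_1+\dots+w_n\qo0$. As $v+w$ lies above
$x_{a_1},\dots,x_{a_n}$, the induction hypothesis gives $ne\qo v+w\qo v$.
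Adding $e\qo x_{a_0}$, we get $(n+1)e\qo u$.

\smallskip
\noindent\textbf{Step 3.}
\emph{The inequality $e\qo0$ holds.}

Every $x_a$ lies below a multiple of $e$, and $A$ is uncountable, so some
multiple $me$ lies above $x_a$ for infinitely many $a$. Let $k$ satisfy
\eqref{Eq:sr}. By Step~2,
 \begin{equation}\label{Eq:km}
 (km+1)e\qo me.
 \end{equation}
By \eqref{Eq:sr}, the inequality $ke+x\qo e+y$ implies $x\qo y$, with the
same witnesses $c$ and $z$. Applying this $m$ times to \eqref{Eq:km} leaves
$e\qo0$.
\end{proof}

\begin{remark}\label{Rk:Weak}
The proof also covers the two weaker hypotheses listed in
\cite[Remark~4.4]{Wehr04}. The first one replaces the Riesz property. It says
that $x_1,\dots,x_n\leq u$ implies $x_1+\dots+x_n\leq u+w$, where each of
finitely many summands of $w$ lies below multiples of $x_i$ and of $x_j$ for
some $i\neq j$. For representatives of distinct members of $A$ we then have
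$w\qo0$, and Step~2 is immediate. The second one replaces finite stable rank.
It says that for each $m\in\NN$ there is $k\in\NN$ such that
$kme+x\leq me+y$ implies $x\propto y$. With this $k$, every witness $z$ for
\eqref{Eq:km} satisfies $e\propto z$, so again $[e]\leq c\vee b$ for all
$b\in B$.
\end{remark}

\section{The example}\label{S:Exple}

Let $\BB$ be the Boolean algebra of subsets of $\omega_1$ generated by the
intervals. Each member of $\BB$ is either \emph{bounded}, that is, contained
in some $\alpha<\omega_1$, or \emph{cobounded}, that is, the complement of a
bounded set. Let $D$ consist of $\omega_1$ and its finite subsets. The
semilattice of \cite[Section~5]{Wehr04} is
 \[
 S_{\omega_1}=\{(x,y)\in D\times\BB\mid
 x=\es\Longleftrightarrow y\text{ is bounded}\},
 \]
with componentwise union as its join. It has $\aleph_1$ elements, and its
bounds are $0=(\es,\es)$ and $1=(\omega_1,\omega_1)$. For completeness, we
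include proofs of the next two facts. The first is a case of
\cite[Lemma~3.3]{Ruzi03}. The second is \cite[Theorem~5.1]{Wehr04}, and we
keep its argument.

\begin{proposition}\label{P:Distr}
The semilattice $S_{\omega_1}$ is distributive.
\end{proposition}

\begin{proof}
Let $(x,y)\leq(x_0,y_0)\vee(x_1,y_1)$ in $S_{\omega_1}$. If $x$ meets both
$x_0$ and $x_1$, then $y$, $y_0$, $y_1$ are cobounded, and the pairs
$(x\cap x_i,y\cap y_i)$, for $i<2$, give the required decomposition.
Otherwise we may assume that $x\subseteq x_0$, and we use
$(x,y\cap y_0)$ and $(\es,y\setminus y_0)$. These pairs belong to
$S_{\omega_1}$, because either $x=\es$ and $y$ is bounded, or $x\neq\es$ and
both $y$ and $y_0$ are cobounded.
\end{proof}

\begin{proposition}\label{P:NoURP}
The statement $\URPSR(1)$ fails in $S_{\omega_1}$.
\end{proposition}

\begin{proof}
Let $A$ consist of the pairs $(\{\xi\},\omega_1)$, and $B$ of the pairs
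$b_\xi=(\omega_1,\omega_1\setminus\xi)$, for $\xi<\omega_1$. The set $A$ is
uncountable, and $a\vee b=1$ for all $a\in A$ and $b\in B$. Countable subsets
of $\omega_1$ are bounded, so $B$ is $\aleph_0$-downward directed. Overlaps
of $A$ have empty first coordinate. Thus any $c\in\diat{A}$ has the form
$(\es,y)$, with $y\subseteq\alpha$ for some $\alpha<\omega_1$. The second
coordinate of $c\vee b_{\alpha+1}$ omits $\alpha$, so
$c\vee b_{\alpha+1}\neq1$.
\end{proof}

The class of an order-unit of $M$ is the largest element of $\nabla(M)$.
Hence Theorem~\ref{T:URP} and Proposition~\ref{P:NoURP} give the following,
which together with Proposition~\ref{P:Distr} is Wehrung's Theorem.

\begin{corollary}\label{C:Main}
If a Riesz monoid $M$ has an order-unit of finite stable rank, then
$\nabla(M)\not\cong S_{\omega_1}$.
\end{corollary}

In a cancellative monoid, \eqref{Eq:sr} holds with $k=1$ for every $e$. Also,
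if $\nabla(M)$ has a largest element, then any representative of it is an
order-unit. So we obtain the following special case.

\begin{corollary}\label{C:Canc}
No cancellative Riesz monoid, and in particular no positive cone of a
dimension group, has maximal semilattice quotient isomorphic to
$S_{\omega_1}$.
\end{corollary}

\section{Consequences in ring theory and lattice theory}\label{S:Coroll}

The two applications below are due to Wehrung, and they are derived as in
\cite[Section~6]{Wehr04}.

\subsection{Exchange rings}
Let $R$ be a unital exchange ring, for instance a von~Neumann regular ring or
a C*-algebra of real rank zero. Then $V(R)$ is a refinement monoid, and the
class of $R$ is an order-unit whose stable rank is at most the Bass stable
rank of $R$, see \cite[Section~1 and Theorem~3.2]{AGOP}. Moreover,
$\nabla(V(R))$ is isomorphic to the semilattice of those two-sided ideals of
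$R$ that are generated by finitely many idempotents, see
\cite[Teorema~4.1.7]{Pard}. Hence Corollary~\ref{C:Main} applies.

\begin{corollary}
If a unital exchange ring has finite stable rank, then its semilattice of
ideals generated by finitely many idempotents is not isomorphic to
$S_{\omega_1}$.
\end{corollary}

\subsection{Modular lattices}
The semilattice $\Conc K$ of finitely generated congruences of a lattice $K$
is isomorphic to $\nabla(\Dim K)$, where $\Dim K$ is the dimension monoid of
$K$. The functor $\Dim$ preserves direct limits, and it sends modular
lattices of finite length to free commutative monoids. These three facts are
Corollary~2.3, Proposition~1.4, and Proposition~5.5 of \cite{Wehr98}. A
direct limit of free commutative monoids is a cancellative Riesz monoid, so
Corollary~\ref{C:Canc} applies.

\begin{corollary}
Let $K$ be a modular lattice whose finitely generated sublattices all have
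finite length, for instance a locally finite modular lattice. Then
$\Conc K\not\cong S_{\omega_1}$.
\end{corollary}

\end{document}
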